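\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CCC}{\mathfrak{C}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\TTT}{\mathfrak{T}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{On the center-valued Atiyah conjecture\\ for groups acting on trees}
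\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The center-valued Atiyah conjecture predicts that the center-valued $L^2$-Betti numbers of a group with bounded torsion come from its finite subgroups. We show that it passes from the vertex groups to the fundamental group of a graph of groups, with no restriction on the edge groups, provided that the vertex groups lie in a class $\SSS$. This class contains all elementary amenable extensions of locally indicable groups and is itself closed under forming graphs of groups.

Consequently, the groups for which Knebusch, Linnell and Schick proved the conjecture may be amalgamated arbitrarily and repeatedly, as long as the torsion stays bounded. In particular the conjecture, and with it the strong Atiyah conjecture, holds over $\C$ for Higman's group, for the simple groups of Burger and Mozes, and for all subgroups of $\SL_2(\Q)$.
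\end{abstract}

\section{Introduction}

Atiyah \cite{At} asked which numbers occur as $L^2$-Betti numbers of free cocompact $G$-manifolds. When the finite subgroups of $G$ have bounded order, one expects that they account for all denominators. Knebusch, Linnell and Schick \cite{KLS} sharpened this expectation by means of the center-valued trace $\tr^u_G$ of the group von Neumann algebra $\N(G)$. Throughout, $K$ is a subfield of $\C$ closed under complex conjugation.

\begin{definition}
Suppose that the least common multiple $\lcm(G)$ of the orders of the finite subgroups of $G$ is finite. Write $L_K(G)$ for the additive group generated by the elements $\tr^u_G(P)$, where $P\in K[E]$ is a projection and $E\le G$ is finite. For a matrix $A$ over $K[G]$, let $\dim\ker A$ and $\dim^u_G\ker A$ be the ordinary and the center-valued trace of the projection onto the kernel of $A$ on $\ell^2(G)^n$.

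The \emph{strong Atiyah conjecture over $K$} asserts that always $\dim\ker A\in\frac1{\lcm(G)}\Z$. The \emph{center-valued Atiyah conjecture over $K$} asserts that always $\dim^u_G\ker A\in L_K(G)$.
\end{definition}

The second statement implies the first. It is equivalent to an explicit description, as a semisimple Artinian ring, of the division closure $D(K[G])$ of $K[G]$ in the algebra $\U(G)$ of affiliated operators \cite[Section 3]{KLS}.

Linnell's class $\CCC$ is the smallest class which contains the free groups and is closed under directed unions and under extensions with elementary amenable quotient \cite{Li}. By \cite[Theorem 1.11]{KLS}, the center-valued conjecture holds for the groups with bounded torsion in $\CCC$. For $K\subset\overline\Q$ the same theorem covers elementary amenable extensions of pure braid groups, right-angled Artin groups, primitive link groups, virtually cocompact special groups, and their products. Since then, Jaikin-Zapirain \cite{Ja} has shown how to pass from $\overline\Q$ to $\C$ for sofic groups, and Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL} have proved the strong conjecture for locally indicable groups. For torsion-free groups the two conjectures agree. See \cite{FN} for further known cases.

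The closest earlier work is that of S\'anchez-Peralta \cite{SP}. He proves that both conjectures pass to graphs of groups with \emph{finite} edge groups. He also considers the class $\mathcal T$ generated from the finite groups by directed unions and arbitrary graphs of groups. He expects the conjectures to hold in $\mathcal T$, and proves them when every graph of groups in the construction has virtually locally indicable fundamental group. Related combination theorems for Hughes-free embeddings appear in \cite{FGS}. A preprint of Dicks and Schick \cite{DS} announced in 2000 that the strong conjecture passes to HNN extensions. To our knowledge it was withdrawn because of a gap in a result on which it depends, and the later literature treats the problem as open; compare \cite{SP}.

We allow arbitrary edge groups, at the price of a condition on the vertex groups. All actions on trees are without inversions.

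\begin{definition}
Let $\SSS$ be the smallest class of groups which contains the locally indicable groups, is closed under directed unions and under passing to overgroups of finite index, and contains every group acting on a tree with all vertex stabilizers in $\SSS$.
\end{definition}

All the groups listed above from \cite{KLS} lie in $\SSS$, see Lemma \ref{lem:ea}.

\begin{theorem}\label{thm:main}
Let $G$ be a group with $\lcm(G)<\infty$ which acts on a tree. Suppose that every vertex stabilizer belongs to $\SSS$ and satisfies the center-valued Atiyah conjecture over $K$. Then so does $G$. The same is true for the strong Atiyah conjecture.
\end{theorem}

The theorem can be iterated, which gives the following extension of \cite[Theorem 1.11]{KLS}.

\begin{theorem}\label{thm:class}
Let $\TTT_K$ be the smallest class of groups such that
\begin{enumerate}
\item $\TTT_K$ contains $\CCC$, all locally indicable groups and, if $K\subset\overline\Q$, the other groups listed above from \cite[Theorem 1.11]{KLS};
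\item $\TTT_K$ is closed under directed unions;
\item $G\in\TTT_K$ if $G$ maps onto an elementary amenable group in such a way that the preimage of every finite subgroup is in $\TTT_K$;
\item $G\in\TTT_K$ if $G$ acts on a tree with all vertex stabilizers in $\TTT_K$.
\end{enumerate}
Then every $G\in\TTT_K$ with $\lcm(G)<\infty$ satisfies the center-valued Atiyah conjecture over $K$.
\end{theorem}

\begin{corollary}\label{cor:ex}
The center-valued Atiyah conjecture holds over every $K$ for the following groups, whenever $\lcm(G)<\infty$:
\begin{enumerate}
\item all groups in S\'anchez-Peralta's class $\mathcal T$, for instance Higman's group \cite{Hi};
\item fundamental groups of arbitrary graphs of locally indicable groups;
\item groups acting with finite stabilizers on a finite product of trees and preserving the factors, for instance the simple groups of \cite{BM};
\item all subgroups of $\SL_2(\Q)$.
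\end{enumerate}
\end{corollary}

Higman's group and the Burger--Mozes groups have no proper subgroups of finite index and are not locally indicable. As far as we know, even the strong Atiyah conjecture over $\Q$ was open for them. The proof also yields L\"uck approximation for all groups in Theorem \ref{thm:class}, with no hypothesis on the approximating groups (Corollary \ref{cor:approx}).

\begin{question}
Can the condition that the stabilizers belong to $\SSS$ be dropped from Theorem \ref{thm:main}? For finite edge groups it can, by \cite{SP}. Note also that we do not prove the conjecture for all of $\SSS$; for virtually locally indicable groups it remains open.
\end{question}

The proof has three steps. First, cutting square-summable solutions along an edge of the tree expresses $\dim\ker A$ as an Euler characteristic formed from modules over the von Neumann algebras of the stabilizers. This is akin to Linnell's Fredholm module argument \cite{Li}, also used in \cite{SP}, and to the description of non-commutative rank by shrunk subspaces \cite{FR}. If the edge groups are infinite, these modules could a priori have any real dimension. Second, a filtration of Harder--Narasimhan type \cite{HN} replaces them by modules defined over the regular closures of the group rings. For this the filtration must be compatible with passing from an edge group to a vertex group. We deduce this from a maximality property of the von Neumann rank, using the inner rank of Cohn and Schofield \cite{Co,Sc}. Third, we show that maximality is inherited throughout $\SSS$. For locally indicable groups, maximality among rank functions coming from skew fields is \cite[Theorem 8.1]{JL}. We need more general rank functions, and adapt the induction of Hughes \cite{Hu,DHS} on which that result rests.

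\section{Preliminaries on subspaces and rank functions}

\subsubsection*{Subspaces of $\U(G)^n$}

We refer to \cite[Chapters 8 and 9]{Lu} for the following facts. The ring $\U(G)$ is $*$-regular. By a \emph{subspace} we mean a finitely generated right submodule of $\U(G)^n$; matrices act from the left. Subspaces correspond, through their projections, to the closed subspaces of $\ell^2(G)^n$ invariant under right translation. Here kernels correspond to kernels, and images to closures of images. Subspaces form a lattice, the dimensions $\dim$ and $\dim^u_G$ are additive on exact sequences, and only the zero subspace has dimension $0$. We put $\rk_G(A)=\dim\im A$.

Let $H\le G$. The map $W\mapsto W\U(G)$ from subspaces of $\U(H)^n$ to subspaces of $\U(G)^n$ preserves $\dim$, sums, intersections, images and preimages. We treat it as an inclusion, and say that the subspaces so obtained are \emph{defined over $H$}. For these, $\dim^u_GW=\tr^u_G(\dim^u_HW)$. A closed invariant subspace of $\ell^2(G)^n$ is defined over $H$ if and only if it is stable under multiplication by the characteristic functions $1_{Hg}$, $g\in G$.

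Let $\R(H)$ be the $*$-regular closure of $K[H]$, that is, the smallest $*$-subring of $\U(H)$ which contains $K[H]$ and is closed under relative (Moore--Penrose) inverses. A subspace is \emph{$H$-rational} if it is the image of a matrix over $\R(H)$. As $\R(H)$ is von Neumann regular, the $H$-rational subspaces form a sublattice, stable under images and preimages by matrices over $\R(H)$. We say that $H$ has \emph{denominator $m$} if $\rk_H(A)\in\frac1m\Z$ for all matrices $A$ over $K[H]$. This property passes to subgroups.

\subsubsection*{Rank rings and formulas}

A \emph{rank ring} is a von Neumann regular ring $S$ with a Sylvester matrix rank function $\rk$ which is positive on non-zero elements. Examples are $\U(G)$ and simple Artinian rings. Finitely generated submodules of $S^n$ then have an additive dimension, which vanishes only on $0$. In particular, elements of rank $1$ are units. A \emph{representation} of $G$ is a ring homomorphism $\rho\colon K[G]\to S$ to a rank ring, and $\rk_\rho(A):=\rk(\rho(A))$.

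A \emph{formula} $\varphi$ over $K[H]$ is a block matrix $(B\ B')$ over $K[H]$. In any ring $S$ which receives a homomorphism from $K[H]$ it defines the module
\[
\varphi(S)=\{x\in S^n\mid Bx+B'y=0\text{ for some }y\}.
\]
Intersections of such modules, and their images and preimages under matrices over $K[H]$, are again given by formulas, which do not depend on $S$. These are the positive primitive formulas of the model theory of modules. The next lemma is a variant of results in \cite[Section 6]{Ja}.

\begin{lemma}\label{lem:pp}
Let $H\le G$.
\begin{enumerate}
\item The $H$-rational subspaces are exactly the $\varphi(\U(G))$, with $\varphi$ a formula over $K[H]$.
\item If $H$ has denominator $m$, then $H$-rational subspaces have dimension in $\frac1m\Z$, and $\R(H)$ is semisimple Artinian. If $H$ satisfies the center-valued Atiyah conjecture, then $\dim^u_GW\in L_K(G)$ for all $H$-rational $W$.
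\item Let $\rho\colon K[G]\to S$ be a representation with $\rk_\rho=\rk_H$ on matrices over $K[H]$. Then, for formulas over $K[H]$, the passage from $\varphi(\U(G))$ to $\varphi(S)$ preserves dimensions and inclusions.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\varphi(\U(G))$ is $H$-rational. Its orthogonal complement consists of the $x$ with $(x,0)\in\im(B\ B')^*$, so is again given by a formula. Consider the elements $r\in\U(H)$ whose graph is given by a formula. They form a subring containing $K[H]$. It is closed under the involution, because the complement of the graph of $r$ is $\{(-r^*y,y)\}$. It is closed under the relative inverse $r\mapsto r^\dagger$, because $y=r^\dagger x$ if and only if $y\in\im r^*$ and $r^*ry=r^*x$. So it contains $\R(H)$, and (1) follows.

There is an exact sequence $0\to\ker B'\to\ker(B\ B')\to\varphi(S)\to0$. It gives the statements about dimensions in (2) and (3), as $\tr^u_G(L_K(H))\subset L_K(G)$ when $\lcm(G)<\infty$. A regular ring without infinite chains of principal right ideals is semisimple Artinian. Finally, $\varphi(S)\subset\psi(S)$ if and only if $\varphi(S)\cap\psi(S)$ and $\varphi(S)$ have the same dimension.
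\end{proof}

\subsubsection*{The rational filtration}

Let $H\le G$ have denominator $m$, and let $Z\subset\U(G)^n$ be any subspace. For $0\le\lambda\le1$ put
\[
f_\lambda(X)=\dim(Z\cap X)-\lambda\dim X,\qquad
\mu_H(Z,\lambda)=\sup\{f_\lambda(X)\mid X\text{ is $H$-rational}\}.
\]
The function $f_\lambda$ is supermodular: $f_\lambda(X+X')+f_\lambda(X\cap X')\ge f_\lambda(X)+f_\lambda(X')$.

\begin{lemma}\label{lem:HN}
\begin{enumerate}
\item The supremum is attained, and there is a largest $H$-rational subspace $Z_H^\lambda$ attaining it.
\item The function $\mu_H(Z,\cdot)$ is continuous and piecewise affine, with left derivative $-\dim Z^\lambda_H$ at $\lambda\in(0,1]$. Moreover, $\int_0^1\dim Z_H^\lambda\,d\lambda=\dim Z$.
\item If $a$ is a matrix over $\R(H)$ with $aZ\subset Z'$, then $aZ_H^\lambda\subset(Z')_H^\lambda$.
\item If $Z$ is $H$-rational and $0<\lambda<1$, then $Z_H^\lambda=Z$.
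\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu_H(Z,\lambda)$. The dimensions of $H$-rational subspaces form a finite set. Let $d$ be the largest one for which $\mu$ is the supremum over the subspaces of dimension $d$. Choose $\epsilon>0$ with $f_\lambda\le\mu-2\epsilon$ on all $H$-rational subspaces of larger dimension. Suppose that $\dim X=d$ and that $f_\lambda(X)$ and $f_\lambda(X')$ exceed $\mu-\epsilon$. Supermodularity gives $f_\lambda(X+X')>\mu-2\epsilon$, whence $X'\subset X$. So there is only one such $X$, it attains the supremum, and it contains every other maximizer. This proves (1).

The function $\mu_H(Z,\cdot)$ is the maximum of finitely many affine functions $c_d-\lambda d$, one for each dimension $d$. Its values at $0$ and $1$ are $\dim Z$ and $0$. This gives (2).

For (3), put $X=Z_H^\lambda$, $X'=(Z')_H^\lambda$, $X_1=X\cap a^{-1}X'$ and $X_1'=X'+aX$. Then $a$ induces an isomorphism $X/X_1\to X_1'/X'$ and an injection $(Z\cap X)/(Z\cap X_1)\to(Z'\cap X_1')/(Z'\cap X')$. If $f'_\lambda$ is the function belonging to $Z'$, we get
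\[
f'_\lambda(X_1')-f'_\lambda(X')\ge f_\lambda(X)-f_\lambda(X_1)\ge0 .
\]
Hence $X_1'\subset X'$. For (4), note that $f_\lambda(X)\le(1-\lambda)\dim Z$, with equality only for $X=Z$.
\end{proof}

\subsubsection*{Tame groups}

For a $G$-set $\Omega$, let $G_\Omega=F(\Omega)\rtimes G$, where $F(\Omega)$ is the free group on $\Omega$. This is the multiple HNN extension of $G$ with one stable letter for each orbit $G/H\subset\Omega$, subject only to commuting with $H$. An \emph{expansion} of $G$ is a group obtained from $G$ by finitely many such steps, possibly none. It comes with a projection onto $G$, and the preimage of a subgroup $U\le G$ is an expansion of $U$.

\begin{definition}
A group $G$ is \emph{maximal} if every representation $\rho$ with $\rk_\rho\ge\rk_G$ on all matrices over $K[G]$ satisfies $\rk_\rho=\rk_G$. It is \emph{$m$-tame} if it has denominator $m$ and all its expansions are maximal. It is \emph{tame} if it is $m$-tame for some $m$.
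\end{definition}

\section{Reformulation of the dimension as an Euler characteristic}

Let $G$ be the fundamental group of a graph of groups \cite{Se}. An edge $e$ has endpoints $e^+$ and $e^-$ and a stable letter $t_e\in G$, which is $1$ on a maximal tree. We arrange that $G_e\le G_{e^+}$ and $t_e^{-1}G_et_e\le G_{e^-}$. The Bass--Serre tree has the cosets $G_vg$ as vertices, and the edge $G_eg$ joins $G_{e^+}g$ to $G_{e^-}t_e^{-1}g$.

A \emph{system} consists of integers $n_v,m_e\ge0$, almost all zero, of matrices $A_v$ over $K[G_v]$ with $n_v$ columns, and of $m_e\times n_{e^\pm}$ matrices $p_e^\pm$ over $\Z$. Its \emph{solutions} in a left $K[G]$-module $M$ are the families $x_v\in M^{n_v}$ with
\[
A_vx_v=0\quad\text{for all }v,\qquad
(\delta x)_e:=p_e^+x_{e^+}-t_ep_e^-x_{e^-}=0\quad\text{for all }e.
\]

\begin{lemma}\label{lem:lin}
For every matrix $A$ over $K[G]$ there is a system whose solutions in any left $K[G]$-module $M$ are naturally isomorphic to the kernel of $A$ on $M^n$.
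\end{lemma}

\begin{proof}
Attach the unknowns $y_1,\dots,y_n$ of $Ay=0$ to a vertex $v_0$. Write each $g$ occurring in $A$ as a word $g_kt_{e_k}^{\pm1}\cdots g_1t_{e_1}^{\pm1}g_0$ along a closed path at $v_0$. For each terminal segment $w$ of this word and each $i$, introduce an unknown for $wy_i$ at the corresponding vertex of the path. It is determined by the preceding unknown, through an equation over a vertex group or an equation $y'=t_ey''$ with $y'$ at $e^+$ and $y''$ at $e^-$. Now $Ay=0$ is a set of $K$-linear equations at $v_0$.
\end{proof}

\begin{definition}
A \emph{subsystem} $W$ consists of subspaces $W_v\subset\ker A_v\subset\U(G)^{n_v}$ defined over $G_v$ and subspaces $W_e\subset\U(G)^{m_e}$ defined over $G_e$, such that
\[
p_e^+W_{e^+}\subset W_e,\qquad p_e^-W_{e^-}\subset t_e^{-1}W_e .
\]
It is \emph{rational} if each $W_v$ is $G_v$-rational and each $W_e$ is $G_e$-rational. We put $\chi(W)=\sum_v\dim W_v-\sum_e\dim W_e$.
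\end{definition}

Let $Z$ be the space of solutions in $\U(G)$. A subsystem gives a map $\delta_W\colon\bigoplus W_v\to\bigoplus W_e$ with kernel contained in $Z$. Hence $\chi(W)\le\dim Z$, and if equality holds, then $\delta_W$ is onto and has kernel $Z$.

\begin{proposition}\label{prop:cut}
There is a subsystem $W$ with $\chi(W)=\dim Z$.
\end{proposition}

\begin{proof}
We work in $\ell^2(G)$. Let $W_v$ be the closed span of the vectors $1_{G_vg}\,x_v$ with $x\in Z$ and $g\in G$. It is the smallest subspace defined over $G_v$ which contains all $x_v$. Likewise, let $W_e$ be the closed span of the vectors $1_{G_eg}\,p_e^+x_{e^+}$. The subspaces $\ker A_v$, $(p_e^+)^{-1}W_e$ and $(p_e^-)^{-1}(t_e^{-1}W_e)$ are defined over $G_v$, $G_{e^+}$ and $G_{e^-}$, respectively, and contain the corresponding components of every $x\in Z$. So $W$ is a subsystem, and $\ker\delta_W=Z$.

Fix $x\in Z$ and an edge $G_eg$ of the tree. Removing this edge leaves two half-trees. Let $x'$ agree with $x$ on the cosets which are vertices of the half-tree containing $G_{e^+}g$, and let it be zero on all others. Then $x'_v\in W_v$ for all $v$. On any other edge of the tree, $\delta x'$ vanishes, because on the two endpoints $x'$ is either $x$ or $0$. Therefore $\delta x'=1_{G_eg}\,p_e^+x_{e^+}$. So $\delta_W$ has dense image, and the claim follows from the additivity of dimension.
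\end{proof}

To make $W$ rational, we have to compare the filtrations over edge groups and vertex groups. The next two propositions do this. In them, $G$ plays the role of a vertex group.

\begin{proposition}\label{prop:inner}
Let $G$ be tame and $H\le G$. Let $X\subset\U(G)^n$ be $G$-rational, and let $W\subset\U(G)^n$ be defined over $H$. Then
\[
\dim(X\cap W)-\lambda\dim W\le\mu_H(X,\lambda)\qquad\text{for }0\le\lambda\le1 .
\]
\end{proposition}

\begin{proof}
By continuity we may assume that $\lambda=b/a$ with positive integers $a,b$. Let $\Gamma=G_\Omega$, where $\Omega$ consists of $ab$ copies of $G/H$, with stable letters $s_{ij}$ for $1\le i\le b$ and $1\le j\le a$. These commute with $\U(H)$. Let $\mathbf s$ be the $nb\times na$ block matrix $(s_{ij}I_n)$. Over $\U(\Gamma)$ it maps $(X\cap W)^a$ into $W^b$, so that
\[
\dim\mathbf sX^a\le a\dim X-a\dim(X\cap W)+b\dim W .
\]
It therefore suffices to find an $H$-rational $Y$ with
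\begin{equation*}
\dim\mathbf sX^a\ge a\dim X-a\dim(X\cap Y)+b\dim Y. \tag{$*$}
\end{equation*}

Let $G$ have denominator $m$. The rings $R_0=\R(H)\subset R=\R(G)$ are semisimple, so all modules over them are projective and flat. Let $B=\bigoplus_{i,j}R\otimes_{R_0}R$, and let $x_{ij}$ be the element $1\otimes1$ of the $(i,j)$ summand. Let $\Lambda=\bigoplus_{k\ge0}\Lambda_k$ be the tensor ring of the $R$-bimodule $B$. There is a homomorphism $\Lambda\to\U(\Gamma)$ with $x_{ij}\mapsto s_{ij}$.

\emph{Step 1: submodules of $\Lambda^q$.} This is Cohn's weak algorithm. For a right submodule $N\subset\Lambda^q$, let $N_k\subset\Lambda_k^q$ consist of the components of degree $k$ of those elements of $N$ which have degree at most $k$. Inside $\Lambda^q_k=\Lambda_{k-1}^q\otimes_RB$ we have $N_{k-1}\otimes_RB\subset N_k$. Choose an $R$-module complement $V_k$, with $V_0=N_0$, and lift it $R$-linearly to elements of $N$ of degree at most $k$. The resulting map $(\bigoplus_kV_k)\otimes_R\Lambda\to N$ is bijective on associated graded modules, hence bijective. So $N$ is projective. If $N$ is finitely generated, then so is $\bigoplus V_k\cong N\otimes_\Lambda R$, and
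\[
d(N):=\dim(N\otimes_\Lambda\U(\Gamma))=\sum_k\dim V_k\in\tfrac1m\Z .
\]
Here the dimension of an $R$-module is that of the induced $\U(G)$-module.

\emph{Step 2: the inner rank.} By Step 1 the finitely presented right $\Lambda$-modules form an abelian category. By Schanuel's lemma and the horseshoe lemma, $\varepsilon(\Lambda^q/N):=q-d(N)$ is a well-defined function on it, additive on short exact sequences. Let $\bar\varepsilon(M)$ be the maximum of $\varepsilon$ over the finitely presented quotients of $M$. Then $\bar\varepsilon(0)=0$ and $\bar\varepsilon(\Lambda)=1$. For an exact sequence $M_1\to M_2\to M_3\to0$ we have
\[
\bar\varepsilon(M_3)\le\bar\varepsilon(M_2)\le\bar\varepsilon(M_1)+\bar\varepsilon(M_3),
\]
because a quotient of $M_2$ is an extension of a quotient of $M_3$ by a quotient of $M_1$. It follows that $\bar\varepsilon$ is additive on direct sums, and is a Sylvester module rank function. The associated matrix rank function \cite{Ma} is
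\[
r(C)=\min\{d(N)\mid \im C\subset N\subset\Lambda^q,\ N\text{ finitely generated}\}.
\]
Since $C$ factors through each such $N$, we have $r(C)\ge\rk_\Gamma(C)$.

A Sylvester rank function with values in $\frac1m\Z$ on an algebra over a field is induced by a homomorphism to a simple Artinian ring \cite[Theorem 7.12]{Sc}. Let $\rho\colon\Lambda\to S$ be such a homomorphism for $r$.

\emph{Step 3: use of maximality.} Each $\rho(x_{ij})$ has rank $1$, so is a unit, and it commutes with $\rho(K[H])$. We obtain a representation $K[\Gamma]\to S$, also called $\rho$. Apply Lemma \ref{lem:lin} to the HNN extension $\Gamma$. The equations of a system do not involve the inverses of the $s_{ij}$, so its matrix lifts to $\Lambda$. Hence $\rk_\rho\ge\rk_\Gamma$ on all matrices over $K[\Gamma]$. As $G$ is tame, $\rk_\rho=\rk_\Gamma$.

Write $X=\varphi(\U(G))$ with a formula $\varphi$ over $K[G]$, and put $X_0=\varphi(R)$. Let $P$ be an idempotent matrix over $R$ with image $X_0^a$, and let $\mathbf x=(x_{ij}I_n)$. Over either of the rings $S'=S$ and $S'=\U(\Gamma)$, the image of $\mathbf xP$ is $\mathbf s\varphi(S')^a$, by flatness over $R$. This is given by a single formula over $K[\Gamma]$. By Lemma \ref{lem:pp}(3), $\dim\mathbf sX^a=r(\mathbf xP)$.

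\emph{Step 4: a lower bound for $r(\mathbf xP)$.} Choose $N\subset\Lambda^{nb}$ containing $\mathbf xX_0^a$ with $d(N)=r(\mathbf xP)$. Let $\iota_i\colon R_0^n\to R^{nb}$ be the inclusion of the $i$-th block, and put
\[
Y_0=\{y\in R_0^n\mid\iota_i(y)\in N_0\text{ for all }i\},\qquad Y=Y_0\U(G).
\]
Then $Y$ is $H$-rational. As $N_0\supset(Y_0R)^b$, we have $\dim V_0\ge b\dim Y$. Next, $\mathbf x$ induces a map
\[
X_0^a\to N_1/(N_0\otimes_RB)\subset\bigoplus_{i,j}(R^{nb}/N_0)\otimes_{R_0}R .
\]
The $(i,j)$ component of the image of $(\xi_1,\dots,\xi_a)$ is the class of $(\iota_i\otimes1)(\xi_j)$, where $\xi_j\in R^n=R_0^n\otimes_{R_0}R$. Since $R$ is flat over $R_0$, the kernel is $(X_0\cap Y_0R)^a$. So $\dim V_1\ge a\dim X-a\dim(X\cap Y)$. Now $(*)$ follows from $d(N)\ge\dim V_0+\dim V_1$.
\end{proof}

\begin{proposition}\label{prop:base}
Let $G$ be tame, $H\le G$, and let $W$ be a subspace defined over $H$. Then $W_H^\lambda=W_G^\lambda$ for $0<\lambda<1$.
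\end{proposition}

\begin{proof}
Let $X$ be $G$-rational. Choose $1=\nu_1>\dots>\nu_k=0$ such that $\mu_H(X,\cdot)$ is affine between consecutive points. Put $Y_0=0$ and $Y_j=X_H^{\nu_j}$, so that $Y_k=\U(G)^n$. By Lemma \ref{lem:HN}, $X_H^\nu=Y_j$ for $\nu_{j+1}<\nu\le\nu_j$, and $Y_{j-1}$ attains $\mu_H(X,\nu_j)$. In particular $Y_{j-1}\subset Y_j$.

Write $g(Y)=\dim(X\cap Y)$. By Proposition \ref{prop:inner}, $Y_{j-1}$ maximizes $g-\nu_j\dim$ among \emph{all} subspaces defined over $H$. Together with the supermodularity of $g$ this gives
\begin{align*}
g(W\cap Y_j)-g(W\cap Y_{j-1})&\le g\bigl(Y_{j-1}+(W\cap Y_j)\bigr)-g(Y_{j-1})\\
&\le\nu_j\bigl(\dim(W\cap Y_j)-\dim(W\cap Y_{j-1})\bigr).
\end{align*}
Summation by parts yields $\dim(X\cap W)\le\int_0^1\dim(W\cap X_H^\nu)\,d\nu$. Using Lemma \ref{lem:HN}(2) for $X$, we obtain
\[
\dim(W\cap X)-\lambda\dim X\le\int_0^1\bigl(\dim(W\cap X_H^\nu)-\lambda\dim X_H^\nu\bigr)\,d\nu\le\mu_H(W,\lambda).
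\]
Hence $\mu_G(W,\lambda)=\mu_H(W,\lambda)$ for all $\lambda$. It follows that $W_H^\lambda\subset W_G^\lambda$, and the two have the same dimension by Lemma \ref{lem:HN}(2).
\end{proof}

\begin{theorem}\label{thm:tree}
Let $G$ be the fundamental group of a graph of tame groups, and let $A$ be a matrix over $K[G]$.
\begin{enumerate}
\item There is an exact sequence
\[
0\to\ker A\to\bigoplus_vW_v\to\bigoplus_eW_e\to0
\]
of $\U(G)$-modules, in which $W_v$ is $G_v$-rational, $W_e$ is $G_e$-rational, and almost all of them are zero.
\item If $\rho$ is a representation of $G$ which induces $\rk_{G_v}$ on every vertex group, then $\rk_\rho(A)\le\rk_G(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a system for $A$ by Lemma \ref{lem:lin}, and a subsystem $W'$ with $\chi(W')=\dim\ker A$ by Proposition \ref{prop:cut}. For $0<\lambda<1$ put $W^\lambda_v=(W_v')^\lambda_{G_v}$ and $W^\lambda_e=(W_e')_{G_e}^\lambda$. Apply Proposition \ref{prop:base} to $G_e\le G_{e^+}$ and to $t_e^{-1}G_et_e\le G_{e^-}$. It shows that
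\[
W_e^\lambda=(W_e')^\lambda_{G_{e^+}},\qquad t_e^{-1}W_e^\lambda=(t_e^{-1}W_e')^\lambda_{G_{e^-}} .
\]
So Lemma \ref{lem:HN}(3) and (4), applied over the vertex groups, show that $W^\lambda$ is a rational subsystem. By Lemma \ref{lem:HN}(2), $\int_0^1\chi(W^\lambda)\,d\lambda=\chi(W')$. Hence some $W=W^\lambda$ has $\chi(W)\ge\dim\ker A$. As observed before Proposition \ref{prop:cut}, this gives (1).

For (2), describe $W_v$ and $W_e$ by formulas $\varphi_v$ over $K[G_v]$ and $\varphi_e$ over $K[G_e]$. Conjugating the matrix of $\varphi_e$ by $t_e$ gives a formula over $K[G_{e^-}]$ which defines $t_e^{-1}\varphi_e(\cdot)$ in every ring. Thus each inclusion in the definition of a subsystem is an inclusion between formulas over a single vertex group. By Lemma \ref{lem:pp}(3), these inclusions and all the dimensions persist over the target $S$ of $\rho$. So $\delta$ maps $\bigoplus\varphi_v(S)$ to $\bigoplus\varphi_e(S)$, with a kernel of dimension at least $\chi(W)$. This kernel consists of solutions in $S$. Therefore $\dim\ker\rho(A)\ge\dim\ker A$.
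\end{proof}

\section{Special cases and inheritance properties}

We now show that tameness holds throughout $\SSS$ as soon as there is a denominator.

\begin{lemma}\label{lem:spec}
Let $S$ be a rank ring and $z$ a central variable. Let $C$ be a square matrix over $S[z^{\pm1}]$ which is invertible over $S((z))$, and suppose that $C(1)$ is invertible over $S$. If an entry of $C^{-1}$ is zero, then so is the same entry of $C(1)^{-1}$.
\end{lemma}

\begin{proof}
Let $C$ have size $p$. Write the two entries as $cC^{-1}b=0$ and $x=cC(1)^{-1}b$, with standard basis vectors $b,c$, and put $u=C^{-1}b$. Choose $r$ such that $C$ is concentrated in degrees $[-r,r]$ and $u$ in degrees $\ge-r$. Let $V_k$ be the right $S$-module of all $(v,f)\in S[z]^p\times S[z]$ of degree $<k$ with $Cv=bf$.

If $f$ is concentrated in degrees $[r,k-r)$, and $v$ is the part of $uf$ of degree $<k$, then $Cv-bf$ is concentrated in degrees $[k-r,k+r)$. So $\dim V_k\ge k-2r-2rp$.

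For $(v,f)\in V_k$ we have $v=uf$, hence $cv=0$ and $xf(1)=cv(1)=0$. If $f(1)=0$, then $v(1)=0$, and $(v,f)\in(z-1)V_{k-1}$. So $\dim V_k\le\dim V_{k-1}+1-\rk(x)$ for all $k$. The two estimates force $\rk(x)=0$.
\end{proof}

\begin{proposition}\label{prop:LI}
Locally indicable groups are maximal.
\end{proposition}

\begin{proof}
Let $G$ be locally indicable. By \cite[Theorem 1.1]{JL} it satisfies the strong Atiyah conjecture, so $\D=D(K[G])$ is a skew field \cite{Li}. Let $\rho\colon K[G]\to S$ satisfy $\rk_\rho\ge\rk_G$, and let $L$ be the division closure of the diagonal image of $K[G]$ in $\D\times S$.

We use two standard facts on the division closure of a subring in a ring \cite[Section 7.1]{Co}. Each of its elements $x$ is an entry of the inverse of a matrix over the subring. Moreover, by Cramer's rule, $\mathrm{diag}(x,1,\dots,1)$ is obtained from a matrix over the subring by multiplication with invertible matrices. For $x=(x_1,x_2)\in L$ this gives $\rk(x_2)\ge\rk(x_1)$. So $x$ is a unit of $L$ whenever $x_1\ne0$, and $L\to\D$ is onto. If this map is injective, then $\rho$ extends to $\D$, and $\rk_\rho=\rk_G$ because a skew field has only one rank function. Assume that it is not injective.

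Let $\oplus$ and $\otimes$ be the natural (Hessenberg) sum and product of ordinals. They make the ordinals a commutative semiring and are strictly increasing on non-zero ordinals. The set of ordinals below $\omega^{\omega^\gamma}$ is closed under both. We define \emph{expressions}, with values in $L$, and their \emph{weights} $w$. Every element of $K$ is an expression of weight $1$. If $\alpha,\beta$ are expressions and $g\in G$, then so are $\alpha+\beta g$, $\alpha\beta$ and, if the value of $\alpha$ is a unit, $\alpha^{-1}$. Their weights are
\[
w(\alpha)\oplus w(\beta),\qquad w(\alpha)\otimes w(\beta),\qquad\omega^{\omega^{w(\alpha)}} .
\]
All weights are below $\varepsilon_0$, so the last one exceeds $w(\alpha)$. The elements $g$ used in sums are the \emph{labels} of an expression. Conjugating all labels conjugates the value and keeps the weight. It follows that for every $x\in L$ some expression has its value in $xG$. For $x\ne0$ let $|x|$ be the least weight of such an expression, and put $|0|=0$. Then $|\pm xg|=|x|$ and
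\[
|x+y|\le|x|\oplus|y|,\qquad|xy|\le|x|\otimes|y|,\qquad|x^{-1}|\le\omega^{\omega^{|x|}} .
\]

Choose an expression $\alpha$ of least weight whose value $x=(0,x_2)$ is a non-zero element of the kernel of $L\to\D$. Then every non-zero $y\in L$ with $|y|<w(\alpha)$ is a unit. Let $H$ be the subgroup generated by the labels of $\alpha$. It is non-trivial, as $x\notin K$. Choose an epimorphism $\phi\colon H\to\Z$, with kernel $N$. For a subexpression $\beta$ of $\alpha$, let $\beta(z)$ be the result of replacing each label $g$ by $gz^{\phi(g)}$.

The skew field $D(K[H])$ is the Ore field of fractions of a skew Laurent polynomial ring over $D(K[N])$. So there is an embedding $\theta\colon D(K[H])\to\D((z))$ with $\theta(h)=hz^{\phi(h)}$. Whenever $\beta(z)$ can be evaluated in $L((z))$, its first component is obtained by applying $\theta$ to the first component of the value of $\beta$. We claim that every $\beta(z)$ can be evaluated, say $\beta(z)=\sum\beta_iz^i$, and that
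\begin{itemize}
\item[(a)] the natural sum of any finitely many of the $|\beta_i|$ is at most $w(\beta)$;
\item[(b)] if $\beta$ has a label outside $N$, then $|\beta_i|<w(\beta)$ for all $i$.
\end{itemize}
If all labels of $\beta$ lie in $N$, then $\beta(z)$ is constant and the claim is clear. Otherwise we use induction on $\beta$.

Let $\beta=\beta'+\beta''g$, so that $\beta_i=\beta_i'+\beta''_{i-\phi(g)}g$. Then (a) is immediate, and so is (b) if $\beta'$ or $\beta''$ has a label outside $N$. In the remaining case $\phi(g)\ne0$, and each $\beta_i$ is $\beta_0'$, $\beta_0''g$ or $0$. This again gives (b).

Let $\beta=\beta'\beta''$. Then (a) follows from distributivity. If, say, $\beta'$ has a label outside $N$, then $|\beta_i|\le\gamma\otimes w(\beta'')$, where $\gamma<w(\beta')$ is the largest of the finitely many $|\beta_j'|$ involved in $\beta_i$. This gives (b).

Let $\beta=(\beta')^{-1}$. The series $\beta'(z)$ is non-zero, since $\theta$ is injective. Its lowest non-zero coefficient $\beta'_k$ satisfies $|\beta'_k|<w(\beta')<w(\alpha)$ by (b), so it is a unit. Thus $\beta'(z)$ is invertible, and each $\beta_i$ is an integer polynomial in $(\beta_k')^{-1}$ and the $\beta_j'$. For each of these elements $y$ we have $|y|<\omega^{\omega^{w(\beta')}}=w(\beta)$. This gives (a) and (b), and proves the claim.

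The first component of $\alpha(z)$ is $\theta(0)=0$, so no $\alpha_i$ is a unit. By (b), all $\alpha_i$ vanish. Now map $S[z^{\pm1}]$ to $S((z))\times S$ by $f\mapsto(f,f(1))$. Evaluating $\alpha(z)$ in this ring shows that $(0,x_2)$ lies in the division closure of $S[z^{\pm1}]$. So it is an entry of the inverse of a matrix $C$ as in Lemma \ref{lem:spec}. That lemma gives $x_2=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:finite}
A directed union of maximal groups is maximal. A group with a maximal subgroup $U$ of finite index is maximal. (Here ``maximal'' always refers to the rank function.)
\end{lemma}

\begin{proof}
The first statement holds because a matrix involves only finitely many group elements. For the second, let $\rk_\rho\ge\rk_G$, so that equality holds over $K[U]$. For a homomorphism $\sigma\colon G\to\mathrm{GL}_d(\Q)$, let $A^\sigma$ arise from a matrix $A$ over $K[G]$ by substituting $\sigma(g)g$ for each $g$. Take for $\sigma$ the permutation representation on $G/U$. Conjugation by a diagonal matrix of coset representatives turns $A^\sigma$ into a matrix over $K[U]$. Hence $\rk_\rho(A^\sigma)=\rk_G(A^\sigma)$. As $\sigma\cong1\oplus\sigma'$ over $\Q$, this reads
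\[
\rk_\rho(A)+\rk_\rho(A^{\sigma'})=\rk_G(A)+\rk_G(A^{\sigma'}).
\]
Each term on the left is at least the corresponding term on the right, so $\rk_\rho(A)=\rk_G(A)$.
\end{proof}

\begin{proposition}\label{prop:tametree}
If $G$ acts on a tree with $m$-tame vertex stabilizers, then $G$ is $m$-tame.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:tree}(1) and Lemma \ref{lem:pp}(2), $G$ has denominator $m$. If $\rk_\rho\ge\rk_G$, then equality holds on the vertex groups, since they are maximal. Theorem \ref{thm:tree}(2) then gives $\rk_\rho=\rk_G$. So every group satisfying the hypothesis has denominator $m$ and is maximal.

Let $U$ be $m$-tame. Then $U_\Omega$ is an HNN extension of $U$, so it has denominator $m$ by what we have just shown. Its expansions are expansions of $U$, so it is $m$-tame. By induction, all expansions of $U$ are $m$-tame.

An expansion of $G$ acts on the given tree through its projection to $G$, and its vertex stabilizers are expansions of those of $G$. These are $m$-tame, so the expansion is maximal by the first paragraph.
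\end{proof}

\begin{theorem}\label{thm:tame}
Every group in $\SSS$ which has denominator $m$ is $m$-tame.
\end{theorem}

\begin{proof}
Consider the class of groups for which this implication holds. Expansions of locally indicable groups are locally indicable, so by Proposition \ref{prop:LI} the class contains these groups. Having denominator $m$ passes to subgroups. If $G$ is a directed union of subgroups $U_i$, then an expansion of $G$ is a directed union of expansions of the $U_i$. If $U$ has finite index in $G$, then an expansion of $G$ contains an expansion of $U$ with finite index. So Lemma \ref{lem:finite} and Proposition \ref{prop:tametree} show that the class is closed under the three operations which define $\SSS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under either hypothesis the vertex groups have denominator $\lcm(G)$. They are tame by Theorem \ref{thm:tame}. For a matrix $A$ over $K[G]$, Theorem \ref{thm:tree}(1) gives
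\[
\dim^u_G\ker A=\sum_v\dim^u_GW_v-\sum_e\dim^u_GW_e ,
\]
and likewise for $\dim$. Each $W_v$ is $G_v$-rational and each $W_e$ is $G_{e^+}$-rational. By Lemma \ref{lem:pp}(2), all terms lie in $L_K(G)$ in the center-valued case, and in $\frac1{\lcm(G)}\Z$ in the other case. Finally, $G\in\SSS$ by definition.
\end{proof}

\begin{lemma}\label{lem:ea}
The class $\SSS$ is closed under extensions with elementary amenable quotient, and $\TTT_K\subset\SSS$.
\end{lemma}

\begin{proof}
Consider the groups $Q$ such that every extension with kernel in $\SSS$ and quotient $Q$ lies in $\SSS$. Finite groups have this property. So does $\Z$, by its action on a line. The property is closed under extensions and directed unions, so all elementary amenable groups have it \cite{Ch}. Free groups, pure braid groups, right-angled Artin groups, link groups, cocompact special groups and their products are locally indicable. Hence $\SSS$ has the four properties which define $\TTT_K$.
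\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Consider the groups $G\in\SSS$ which have $\lcm(G)=\infty$ or satisfy the center-valued conjecture over $K$. We check properties (1)--(4) for this class, using Lemma \ref{lem:ea} and the fact that bounded torsion passes to subgroups. Property (1) holds by \cite[Theorem 1.11]{KLS} and \cite[Theorem 1.1]{JL}. The conjecture is preserved by the operations (2) and (3), by \cite[Lemma 4.2 and Proposition 4.3]{KLS}. Property (4) is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
The groups in (1) and (2) belong to $\TTT_K$ by definition. Higman's group is built from four copies of the Baumslag--Solitar group $BS(1,2)$ by amalgamations over $\Z$ and over a free group. So it is torsion free and lies in $\mathcal T$.

Suppose that $G$ acts on a finite product of trees, preserving the factors, with all point stabilizers in $\TTT_K$. After subdivision there are no inversions. A vertex stabilizer for the first factor acts in the same way on the product of the others. So $G\in\TTT_K$ by induction on the number of factors, which proves (3).

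A finitely generated subgroup of $\SL_2(\Q)$ lies in some $\SL_2(\Z[1/n])$. It acts on the product of the Bruhat--Tits trees for the primes dividing $n$, with virtually free point stabilizers. So all subgroups of $\SL_2(\Q)$ are in $\TTT_K$. Their finite subgroups have order dividing $12$.
\end{proof}

Maximality also gives approximation, by an argument which goes back to \cite{JL}. No determinant bound is needed.

\begin{corollary}\label{cor:approx}
Let $G=F/N$ belong to $\SSS$ and have a denominator, for instance $G\in\TTT_K$ with $\lcm(G)<\infty$. Let $N_i$ be normal subgroups of $F$ whose characteristic functions converge pointwise to that of $N$. Then $\rk_{F/N_i}(A)\to\rk_G(A)$ for every matrix $A$ over $K[F]$.
\end{corollary}

\begin{proof}
Fix a non-principal ultrafilter. Let $S$ be the quotient of $\prod_i\U(F/N_i)$ by the ideal of sequences whose rank tends to $0$ along it. This is a rank ring, and $K[F]\to S$ factors through a representation $\rho$ of $G$. The spectral measures of $A^*A$ over $F/N_i$ have uniformly bounded support, and their moments converge to those over $G$. So they converge weakly. Upper semicontinuity of the mass at $0$ gives $\rk_\rho\ge\rk_G$. By Theorem \ref{thm:tame} equality holds, for every choice of ultrafilter.
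\end{proof}

\end{document}
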